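\documentclass[letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Gasket Julia sets and the ring lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Ntalampekos determined which gasket Julia sets without critical points can be taken onto a round gasket by a quasiconformal or by a David homeomorphism of the sphere, and showed that the uniformization is unique. We prove both theorems, including uniqueness, by one argument that uses classical tools. The round gasket is a limit of finite circle packings, and a ring lemma in a strip controls its geometry. A square-summable family of gaps gives both the Sobolev regularity and the uniqueness of the uniformizing map.
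\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The uniformization theorems}
This paper gives a short proof of the two uniformization theorems of Luo and Ntalampekos \cite{LN24b} for gasket Julia sets. We begin with their terminology. By a \textit{disk} we mean an open round disk in $\widehat\C$.

\begin{definition}
A \textit{gasket} is a locally connected continuum in $\widehat\C$, with empty interior, whose complementary components are Jordan regions subject to three conditions.
\begin{enumerate}
\item The closures of two components have at most one common point, their \textit{contact point}.
\item The closures of three components have no common point.
\item The \textit{contact graph}, whose vertices are the components and whose edges are the contact points, is connected.
\end{enumerate}
\end{definition}

A gasket is \textit{round} if the components are disks. Two components are \textit{tangent} at their contact point if, for some line through that point and every $\varepsilon>0$, they contain small opposite sectors of opening $\pi-\varepsilon$ with vertex at the point and with that line as axis. A gasket is \textit{fat} if this holds at all contact points.

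Throughout, $R$ is a rational map of degree at least $2$ whose Julia set $\J$ is a gasket and contains no critical point of $R$.

\begin{theorem}[Quasiconformal uniformization]\label{thm:QC}
The following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Some quasiconformal homeomorphism of $\widehat\C$ takes $\J$ onto a round gasket.
\item The gasket $\J$ is fat.
\item The orbit of each contact point lands on a parabolic periodic point of multiplicity $3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[David uniformization]\label{thm:David}
The following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Some David homeomorphism of $\widehat\C$ takes $\J$ onto a round gasket.
\item All Fatou components are quasidisks.
\item No parabolic periodic point has multiplicity $2$.
\end{enumerate}
\end{theorem}

In \cite{LN24b} each of these theorems also asserts that the uniformizing map is unique among all orientation-preserving homeomorphisms. We state this part separately, since it needs no condition on the periodic points.

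\begin{theorem}[Topological uniformization]\label{thm:top}
There is an orientation-preserving homeomorphism of $\widehat\C$ that takes $\J$ onto a round gasket. Any two such homeomorphisms agree on $\J$ up to post-composition with a M\"obius transformation.
\end{theorem}

\subsection{Earlier work}
For Sierpi\'nski carpet Julia sets, uniformization was obtained by Bonk, Lyubich, and Merenkov \cite{BLM16} from a criterion of Bonk \cite{Bon11} that excludes contact points. We know of two approaches that allow them.

The proof in \cite{LN24b} encodes the contact graph by a finite subdivision rule, using a hyperbolic model provided by Cui and Tan \cite{CT18}. The rule is realized by a circle packing through the renormalization theory of Luo and Zhang \cite{LZ23}, which rests on skinning maps. The regularity of the uniformizing map is then deduced from the exponential contraction of renormalization, an extension theorem for conjugacies of piecewise quasiconformal circle maps \cite{LN24a}, and a metric characterization of quasiconformality \cite{Nta24}.

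More recently, Luo and Ntalampekos \cite{LN26} solved the quasiconformal problem for all geometrically finite maps, a larger class than the one treated here. They reduce it to two substantial theorems of Ntalampekos: the characterization of Schottky sets \cite{Nta25}, proved with transboundary modulus and reflection groups, and the characterization of tangent quasicircles \cite{Nta26}. The main results of \cite{LN26} do not concern David maps, and they give uniqueness among quasiconformal maps.

We use none of these results. What we quote is listed in Section \ref{sec:prelim}, apart from Koebe's distortion theorem and elementary plane topology.

We do borrow several ideas. The decomposition of the sphere into faces, the use of faces to prove absolute continuity, and the plan of Section \ref{sec:criteria} come from \cite{LN24b}. The round gasket is a limit of finite packings also in \cite{LZ23}. Our ring lemma, a variant of that of Rodin and Sullivan \cite{RS87}, takes the place of the bounded image theorem proved there. Obtaining David maps from the sizes of arcs near repelling and parabolic points follows \cite{LMMN25,LN24a} and goes back to Ha\"issinsky \cite{Hai98}. The uniqueness proof uses the fixed-point index method of He and Schramm \cite{HS93}. The covering argument in Section \ref{sec:proof} is of a standard type; see \cite{BKR07}.

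\subsection{Proof outline}
Taking preimages of a finite family of Fatou components assigns a level to each component and each contact point. We first show that two components never disconnect the contact graph. By the ring lemma, the finite circle packings of successive levels then cannot degenerate, and a limit gives a homeomorphism $h$ taking $\J$ onto a round gasket.

The main point is that the ring lemma also controls the cusps, so no convergence of renormalization is needed. Send a contact point of the round gasket to $\infty$, so that its two disks bound a strip of width $1$. The nearest contact points of successive levels are then spaced along the boundary line at distances comparable to $1$. Back on the circle, the $j$th of these intervals has relative length comparable to $j^{-2}$. In the Julia set the corresponding size is $j^{-3/2}$ at a parabolic point and $|\lambda|^{-j}$ at a repelling point. Thus, on the boundary of a Fatou component and at every scale, $h$ is modeled on $x\mapsto x|x|$ or on $x\mapsto\operatorname{sgn}(x)/\log(1/|x|)$. Its Beurling--Ahlfors extension is quasiconformal in the first case and David in the second.

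Finally, apart from the contact points, $\J$ is covered infinitely often by a family of faces whose diameters are square-summable, both in the dynamical plane and in any round model. This gives absolute continuity on lines. It also shows that a map between two round models has no fixed point on the gasket after a generic translation, so that the index method applies.

\section{Preliminaries}\label{sec:prelim}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $R$ and on choices made once and for all, but not on the component, face, or arc under consideration. Diameters are spherical until Section \ref{sec:boundary}, unless a planar coordinate has been chosen. Spherical area is denoted by $\sigma$.

\subsection{Quasiconformal and David maps}
An orientation-preserving homeomorphism $\phi$ of $\widehat\C$ is a \textit{David map} if it is in $W^{1,1}_{\loc}$ and satisfies $\|D\phi\|^2\le KJ_\phi$ a.e., where $K\geq 1$ and $\int e^{pK}d\sigma<\infty$ for some $p>0$. It is quasiconformal exactly when $K$ can be taken bounded. Both classes are stable under composition with M\"obius maps. We use the following facts.
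\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} A Jordan curve in $\C$ bounds quasidisks if any two sufficiently close points $x,y$ on it are the endpoints of a subarc of diameter at most $C|x-y|$. A Riemann map onto a quasidisk extends to a quasiconformal map of $\widehat\C$ \cite[Chapter 5]{Pom92}.
\item\label{Q2} A quasiconformal map of $\widehat\C$ is quasisymmetric and bi-H\"older, and its Jacobian is in $L^q$ for some $q>1$ \cite{AIM09}.
\item\label{Q3} If $\phi$ is a David map and $\phi(0)=0$, then $\log(1/|\phi(z)|)=O(\log^2|z|)$ as $z\to0$ \cite{Dav88,HK03}.
\end{enumerate}

The next lemma is a form of an estimate of Chen, Chen, and He \cite{CCH96}; see also \cite{Zak08}. Here $|\cdot|$ denotes length, normalized so that $|\mathbb S^1|=1$.

\begin{lemma}\label{lem:BA}
Let $f$ be an orientation-preserving homeomorphism of $\mathbb S^1$, and let $\delta\in\{0,1\}$ and $t_0\in(0,1)$. Suppose that
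\[
|f(L)|\le C_0\bigl(1+\log(1/|L|)\bigr)^\delta|f(I)|
\]
for all arcs $I\subset L$ with $4|I|=|L|\le t_0$. Then $f$ extends to a homeomorphism of $\overline\D$ that is a $C^1$ diffeomorphism on $\D\setminus\{0\}$, with distortion
\[
K(w)\le C(C_0,t_0)\Bigl(1+\log\frac1{1-|w|}\Bigr)^\delta .
\]
\end{lemma}

\begin{proof}
Lift $f$ to $\R$. Adjacent intervals of length $t_0/4$ have comparable images, so $|f(I)|\asymp|I|$ whenever $|I|\ge t_0/4$. Hence, for every $y>0$ and all intervals $I\subset L$ with $4|I|=|L|=2y$, we have $|f(L)|\le\Theta|f(I)|$, where $\Theta=C(1+\log^+(1/y))^\delta$. Put
\[
\alpha=\int_0^1f(x+ty)\,dt,\qquad \beta=\int_0^1f(x-ty)\,dt .
\]
The Beurling--Ahlfors extension $\frac12(\alpha+\beta)+\frac i2(\alpha-\beta)$ is a $C^1$ diffeomorphism of the upper half-plane \cite{BA56}, and it commutes with translation by $1$. Let $d=(f(x+y)-f(x-y))/y$. The derivatives $\alpha_x,\beta_x,\alpha_y,-\beta_y$ lie in $(0,d]$, and $\alpha_x+\beta_x=d$. Moreover,
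\[
\alpha_y=\frac1y\int_0^1\bigl(f(x+y)-f(x+ty)\bigr)\,dt\ge\frac{f(x+y)-f(x+y/2)}{2y}\ge\frac d{2\Theta},
\]
and likewise $-\beta_y\ge d/(2\Theta)$. So the Jacobian $\frac12(\alpha_y\beta_x-\alpha_x\beta_y)$ is at least $d^2/(4\Theta)$, and the distortion is $\lesssim\Theta$. Now project by $w=e^{2\pi i(x+iy)}$.
\end{proof}

\subsection{Circle packings}
We quote two results.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} (Koebe--Andreev--Thurston; see \cite{Ste05}.) Every finite connected simple plane graph is the contact graph of a family of disjoint disks, with the same cyclic order of the edges at each vertex.
\item\label{C2} (\cite[Lemma 2.2]{HS93}.) If $f$ is an orientation-preserving homeomorphism between two circles in $\C$ and has no fixed point, then the winding number of $f(z)-z$ about $0$ is non-negative. It equals $1$ if one of the two bounded disks contains the other.
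\end{enumerate}

Call a set $\mathcal S$ of vertices \textit{inseparable} in a graph if any two members of $\mathcal S$ remain joined by a path after the removal of at most two other vertices of the graph. A finite inseparable set is already inseparable in a finite subgraph. Indeed, for each pair in $\mathcal S$ choose a path; for each interior vertex $X$ of that path choose a second path avoiding $X$; and for each interior vertex $Y$ of the second path choose a third avoiding $X$ and $Y$.

\begin{lemma}[Ring lemma]\label{lem:ring}
Consider at most $N$ disjoint disks, among them $H_0=\{\Im z>0\}$ and $H_1=\{\Im z<-1\}$. Let $\mathcal S\supset\{H_0,H_1\}$ be inseparable in their contact graph. Then each disk of $\mathcal S\setminus\{H_0,H_1\}$ has Euclidean diameter at least $c(N)>0$, and the union of these disks has diameter at most $N$.
\end{lemma}

\begin{proof}
Any two of these disks are joined by a chain of disks lying in the strip, each of diameter at most $1$. This gives the upper bound.

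If the lower bound fails, there is a sequence of configurations with the same graph in which some $D\in\mathcal S$ shrinks, after horizontal translations, to a point $p\in\C$. We may assume that all radii converge. Let $\mathcal C$ consist of the disks joined to $D$ by a chain of disks whose radii all tend to $0$. They all converge to $p$. Along a subsequence, every neighbor of $\mathcal C$ outside $\mathcal C$ converges to a disk or half-plane with $p$ on its boundary. These limits are disjoint, so there are at most two such neighbors, and they do not include both $H_0$ and $H_1$. Removing them separates $D$ from $H_0$ or $H_1$, a contradiction.
\end{proof}

\subsection{Dynamics}
From now on a \textit{component} is a Fatou component, and $\G$ is the contact graph of $\J$. There are at least three components, since two closed Jordan regions with at most one common point do not cover the sphere. Let $P$ be the closure of the union of the orbits of the critical values.

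The following facts are standard for maps with no critical point on the Julia set; see \cite{Mil06}. Each component is eventually mapped to one of finitely many periodic components, and these are attracting or parabolic basins. Periodic points in $\J$ are repelling or parabolic. The set $P$ meets finitely many components, and $P\cap\J$ is the set of parabolic points. A parabolic point has \textit{multiplicity} $m$ if an iterate of $R$ has the local form $z+cz^m+\cdots$ with $c\ne0$; it then lies on the boundary of $m-1$ distinct immediate basins. Thus $m\in\{2,3\}$ in our setting, and if $m=3$, the point is the contact point of its two basins. Since $\J$ is locally connected, the diameters of the components tend to $0$.

The map $R$ is a local homeomorphism at each point of $\J$, and a Jordan region is locally connected at its boundary. Hence components that touch have distinct images, and $z$ is a contact point if and only if $R(z)$ is. It follows that every contact point lands on a periodic one, and that only finitely many are periodic.

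Our theorems are unaffected if $R$ is replaced by an iterate. We therefore assume that all periodic components are fixed and that all parabolic points are fixed with multiplier $1$. Periodic contact points are then fixed as well.

\section{Geometric and dynamical criteria}\label{sec:criteria}
Let $U$ be the immediate basin of a parabolic point of multiplicity $2$, in a coordinate where $R(z)=z+z^2+\cdots$. Near $0$, the complement of $U$ lies in a horizontal half-strip of the repelling Fatou coordinate, which is $-1/z+O(\log(1/|z|))$. Consequently, near $0$,
\begin{equation}\label{eq:cusp}
\widehat\C\setminus U\subset\{z:|\arg z|\le|z|^{1/2}\}\cup\{0\}.
\end{equation}
The next statement appears in \cite[Theorem 1.7]{LN24a}. We prove it by a length--area argument.

\begin{lemma}\label{lem:cusp}
No David map of $\widehat\C$ takes this basin $U$ onto a disk.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\phi(U)$ is a half-plane and $\phi(0)=0$. For small $s$, the image of the circle $|z|=s$ winds once around $0$. By \eqref{eq:cusp}, $\arg\phi$ must change by at least $\pi$ along the arc $\{se^{i\theta}:|\theta|\le s^{1/2}\}$. Let $Q$ be the union of these arcs for $r<s<2r$. Its area is $|Q|\asymp r^{5/2}$. Integrating in $s$, we obtain
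\[
(\pi r)^2\le\Bigl(\int_Q\frac{\|D\phi\|}{|\phi|}\Bigr)^2\le\int_QK\int_Q\frac{J_\phi}{|\phi|^2}\lesssim r^{9/4}\log\frac1{\inf_Q|\phi|}.
\]
In the last step we used $K\in L^{10}$, which gives $\int_QK\lesssim|Q|^{9/10}$. As $r\to0$, this contradicts \ref{Q3}.
\end{proof}

\begin{lemma}\label{lem:repelling}
Suppose that the contact point $a$ of $U$ and $V$ is a repelling fixed point. Then $U$ and $V$ are not tangent, and no quasiconformal map of $\widehat\C$ takes both onto disks.
\end{lemma}

\begin{proof}
Work in a linearizing coordinate, with multiplier $\lambda$. Every neighborhood of $a$ contains points whose orbits enter a third component, and hence a disk $B$ that misses $U\cup V$. Since $U$ and $V$ are invariant, the disks $\lambda^{-k}B$ also miss $U\cup V$. They tend to $a$, and their radii are comparable to their distances from $a$. The existence of such disks is preserved by quasisymmetric maps, and it is incompatible with tangency.
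\end{proof}

\begin{proposition}\label{prop:criteria}
In Theorem \ref{thm:QC} we have $(1)\Rightarrow(3)\Leftrightarrow(2)$. In Theorem \ref{thm:David} we have $(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$. Condition $(3)$ of Theorem \ref{thm:QC} implies condition $(3)$ of Theorem \ref{thm:David}.
\end{proposition}

\begin{proof}
The claims about Theorem \ref{thm:David} follow from Lemma \ref{lem:cusp}. Consider Theorem \ref{thm:QC}. A fixed contact point is repelling, or parabolic of multiplicity $2$ or $3$. Under (1), the two lemmas exclude the first two possibilities. Under (2), Lemma \ref{lem:repelling} and \eqref{eq:cusp} exclude them. Conversely, the two basins of a point of multiplicity $3$ are tangent by the flower theorem, and tangency is preserved by pulling back under $R$.

Finally, assume (3) of Theorem \ref{thm:QC}, and let $U$ be a fixed component. A contact point on $\partial U$ lands on a point $b\in\partial U$ of multiplicity $3$. The only components at $b$ are its two basins, so $U$ is one of them. Thus no fixed component is the basin of a point of multiplicity $2$.
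\end{proof}

\section{Subdivision of the Julia set}

\begin{lemma}\label{lem:dense}
The contact points are dense in the boundary of each component $U$.
\end{lemma}

\begin{proof}
By pulling back, we may assume that $U$ is fixed. Then $R|_{\overline U}$ is conjugate to a Blaschke product of degree at least $2$. If the Julia set of that product were not all of $\mathbb S^1$, an arc of $\mathbb S^1$ would be attracted to its Denjoy--Wolff point. But only countably many points of $\J$ converge under iteration to a given repelling or parabolic fixed point. So that Julia set is $\mathbb S^1$, and the iterated preimages of one contact point are dense in $\partial U$.
\end{proof}

\subsection{Levels, arcs, and faces}
Call a finite family $\F_0$ of components \textit{admissible} if it is forward invariant, spans a connected subgraph of $\G$, and contains all components that are fixed or meet $P$. To obtain one, take a finite connected subgraph containing the required components and add its forward images.

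Let $\F_n$ consist of the components that $R^n$ maps into $\F_0$, and let $Z_n$ be the union of their closures. The \textit{level} of a component is the least $n$ for which it belongs to $\F_n$. The level of a contact point is the larger of the levels of its two components. The contact points of level at most $n$ cut the boundaries of the members of $\F_n$ into closed \textit{$n$-arcs}. The connected components of $\widehat\C\setminus Z_n$ are the \textit{$n$-faces}.

The $0$-faces are simply connected and miss $P$, so $R^n$ maps each $n$-face $F$ conformally onto a $0$-face. Hence $Z_n$ is connected, and $\partial F$ is a connected union of boundedly many $n$-arcs, the \textit{sides} of $F$. A component \textit{borders} $F$ if its boundary contains a side of $F$. The level of a side is the level of that component.

\begin{lemma}\label{lem:shrink}
The following statements are true.
\begin{enumerate}[label=\normalfont(\arabic*)]
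\item The maximal diameter of the $n$-arcs and $n$-faces tends to $0$.
\item Suppose that a path $\gamma$ joins the closures of the components $W,W'$ and avoids the closures of two other components $X,Y$. Then $W$ and $W'$ are joined in $\G\setminus\{X,Y\}$. If $\gamma$ lies in the closure of a face $F$, they can be joined using only contact points in $\overline F$.
\item The set of all vertices is inseparable in $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many components have diameter greater than a given $\varepsilon>0$, so (1) holds for arcs by Lemma \ref{lem:dense}. It follows that the boundaries of the $n$-faces are small. The faces omit a fixed open set, so they are small too.

For (2), take $n$ so large that $W,W'\in\F_n$ and no closed $n$-face meets both $\gamma$ and $\overline X\cup\overline Y$. The union of $\gamma\cap Z_n$ with the boundaries of the $n$-faces meeting $\gamma$ is connected. It is covered by the closures of the members of $\F_n\setminus\{X,Y\}$, which gives the required path in $\G$. If $\gamma\subset\overline F$ and $n$ is large, this union lies in $\overline F$.

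Part (3) follows from (2), since two closed Jordan regions with at most one common point do not separate the sphere.
\end{proof}

We now improve the choice of $\F_0$. By (3), every vertex of $\G$ lies on a cycle through a given edge. So $\F_0$ is contained in a finite family that spans a $2$-connected subgraph. That family lies in some $\F_k$ and is therefore admissible for $R^k$. We take it as $\F_0$ and replace $R$ by a high iterate of $R^k$. Then the following properties hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $n$-face is a Jordan region with at least three sides, which lie on distinct components. The map $R^n$ takes its closure homeomorphically onto the closure of a $0$-face.
\item\label{F2} Each $n$-arc contains at least two $(n+1)$-arcs. In particular, each $n$-face contains a component of level $n+1$.
\item\label{F3} Each $n$-face has at most two sides of level less than $n$.
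\end{enumerate}
For $n=0$, property \ref{F1} holds because the faces of a $2$-connected plane graph are bounded by cycles. It pulls back because closed $0$-faces contain no critical value of any iterate. Properties \ref{F2} for $n=0$ and \ref{F3} for $n=1$ hold for a high iterate by Lemma \ref{lem:shrink}(1), since a sufficiently small set meets the closures of at most two members of $\F_0$. They pull back by \ref{F1}.

\subsection{The graph of a face}
For a face $F$, let $\G(F)$ be the graph whose vertices are the components that border $F$ or lie in $F$, and whose edges are the contact points in $\overline F$.

\begin{lemma}\label{lem:local}
For each $m$ there is $N$ such that, for every $k$-face $F$, the vertices of $\G(F)$ of level at most $k+m$ are inseparable in a subgraph of $\G(F)$ with at most $N$ vertices.
\end{lemma}

\begin{proof}
By \ref{F1}, $R^k$ identifies $\G(F)$ with the graph of one of the finitely many $0$-faces, and lowers by $k$ the levels of the components in $F$. So it suffices to show that $\G(F)\setminus\{X,Y\}$ is connected for all $X,Y$.

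From any vertex, follow a path in $\G\setminus\{X,Y\}$ to a component bordering $F$, and stop at the first such component. This path lies in $\G(F)$. The bordering components other than $X,Y$ are joined to each other along $\partial F$, unless both $X$ and $Y$ border $F$. In that case, apply Lemma \ref{lem:shrink}(2) to a crosscut of $F$ between interior points of two other sides.
\end{proof}

\section{The round gasket}
In this section we prove Theorem \ref{thm:top} and the two estimates that we need for round gaskets.

\subsection{Existence}
By \ref{C1}, realize the plane graph spanned by $\F_n$ by disks. Normalize so that two given touching components correspond to $H_0$ and $H_1$, and a third corresponds to a disk centered on the imaginary axis. By Lemmas \ref{lem:shrink}(3) and \ref{lem:ring}, the disk of any other given component stays bounded, with radius bounded below, as $n\to\infty$. A diagonal subsequence converges to disjoint disks $D_U$, one for each component $U$.

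Touching components give tangent disks. No three disjoint disks have a common boundary point, so the points of tangency remain distinct and keep their cyclic order. There are no further tangencies. Indeed, a further tangency of $D_U$ and $D_V$ would be an edge that can be added to the plane graph of $\F_n$. Then $U$ and $V$ would border a common $n$-face for all large $n$, and would touch by Lemma \ref{lem:shrink}(1).

By the Schoenflies theorem, there are orientation-preserving homeomorphisms $h_n$ of $\widehat\C$ with $h_n(U)=D_U$ for all $U\in\F_n$. For $m\ge n$, the maps $h_m$ and $h_n$ give the same image to each $n$-arc and each $n$-face.

We claim that the points of tangency are dense in each circle $\partial D_U$. Otherwise, there are nested $n$-arcs $A_n\subset\partial U$ such that the endpoints of $h_n(A_n)$ converge to distinct points $p,q$. The $n$-face with side $A_n$ shrinks to a point $z\in\partial U$. Its other sides give a chain of boundedly many disks joining the endpoints of $h_n(A_n)$. A component whose closure misses $z$ occurs in only finitely many of these chains. So all disks of the chain shrink to points, except possibly one fixed disk $D_V$ with $z\in\partial V$. Since $p\neq q$, both points lie in $\partial D_U\cap\partial D_V$, which is impossible.

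The proof of Lemma \ref{lem:shrink}(1) now shows that the images of the $n$-faces shrink uniformly. The closed $n$-faces cover $\J$, and their images cover $\Lambda=\widehat\C\setminus\bigcup_UD_U$. Hence $h_n|_{\J}$ and $h_n^{-1}|_\Lambda$ converge uniformly to mutually inverse maps. The limit $h\colon\J\to\Lambda$ takes each $\partial U$ onto $\partial D_U$ and preserves its orientation. Extend it to a homeomorphism $\overline U\to\overline{D_U}$ for each $U$. Since the diameters of the $U$ and of the $D_U$ tend to $0$, the result is a homeomorphism of $\widehat\C$. We fix this map $h$ for the rest of the paper.

\subsection{Bounded geometry}
Let $a$ be the contact point of $U$ and $V$. The \textit{strip coordinate} of $(U,a)$ is the composition of $h$ with a M\"obius map that takes $D_U$ to $H_0$ and $D_V$ to $H_1$. It identifies $\partial U\setminus\{a\}$ with $\R$ and is unique up to a real translation.

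\begin{lemma}\label{lem:strip}
For each $m$ there is $C_m\ge1$ with the following property. Let $F$ be a $k$-face, and let $a\in\partial U\cap\overline F$ be a contact point of level at most $k+m$. In the strip coordinate of $(U,a)$, the other contact points of level at most $k+m$ in $\partial U\cap\overline F$ have mutual distances between $C_m^{-1}$ and $C_m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ring} to the subgraph given by Lemma \ref{lem:local}. Two disjoint disks of diameter at least $c$ that touch $\R$ from below do so at points at least $c$ apart.
\end{proof}

\subsection{Good faces}
For $n\ge2$, call an $n$-face \textit{good} if it has at most one side of level at most $n-2$.

\begin{lemma}\label{lem:good}
Every point of $\J$ other than a contact point lies in the closures of infinitely many good faces. If a homeomorphism $\psi$ of $\widehat\C$ takes $\J$ onto a round gasket, then
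\[
\sum_{F\textup{ good}}(\diam\psi(F))^2<\infty .
\]
\end{lemma}

\begin{proof}
Let $F_n$ be nested $n$-faces whose closures contain $z$. If $F_n$ is not good, then by \ref{F3} exactly two components of level at most $n-1$ border it. If $F_{n+1}$ is not good either, its two bordering components of level at most $n$ have level at most $n-1$. They border $F_n$, so they are the same two. Thus, if $F_n$ is not good for all large $n$, then $z$ lies in the closures of two components.

Now let $F$ be a good $n$-face. Call a bordering component \textit{young} if its level is at least $n-1$, and let $d$ be the sum of $\diam\psi(W)$ over the young components $W$. Their images form a chain, which lies in a closed disk $B$ of radius $d$. Let $D$ be the image of the remaining bordering component, or the empty set if there is none. The set $\widehat\C\setminus(B\cup\overline D)$ is connected and misses $\partial\psi(F)$. For large $n$ its diameter is bounded below, while $\psi(F)$ is small. So it misses $\psi(F)$, and $\psi(F)\subset B$. Therefore
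\[
(\diam\psi(F))^2\lesssim\sum_{W\text{ young}}(\diam\psi(W))^2 .
\]
A component $W$ of level $l\ge1$ is young only for faces of level $l$ or $l+1$. It borders boundedly many of these, since $R^{l-1}$ maps $\overline W$ homeomorphically onto the closure of a component of level $1$. Finally, $\sum_W(\diam\psi(W))^2<\infty$ because the disks $\psi(W)$ are disjoint.
\end{proof}

\subsection{Uniqueness}
Let $\psi$ be an orientation-preserving homeomorphism of $\widehat\C$ that takes $\J$ onto a round gasket, and put $g=\psi\circ h^{-1}$. Say that two disks are \textit{nested} if one contains the closure of the other. This is an open condition.

\begin{lemma}\label{lem:nested}
If $M$ is a M\"obius map and $f=M\circ g$, then at most two complementary disks $D$ of $\Lambda$ are nested with $f(D)$.
\end{lemma}

\begin{proof}
Suppose that $D_0,D_1,D_2$ are nested with their images. Choose a coordinate in which $\infty\in D_0\cap f(D_0)$. Then $v(z)=f(z)-z$ is finite and continuous on $\widehat\C\setminus D_0$. For a face $F$ we have
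\[
\diam v\bigl(h(\overline F)\bigr)\lesssim\diam h(F)+\diam\psi(F).
\]
By Lemma \ref{lem:good}, applied to $h$ and to $\psi$, the set $v(\Lambda)$ has area zero. After adding a small constant to $f$, we may therefore assume that $v$ has no zero on $\Lambda$, while the three pairs are still nested.

The zeros of $v$ now lie in finitely many complementary disks. So the winding number of $v$ along $\partial D_0$, oriented counterclockwise, is the sum of its winding numbers along the other circles. By \ref{C2}, the former is $1$, whereas the latter are non-negative and two of them equal $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
It remains to show that $g|_\Lambda$ is M\"obius. Normalize so that $\infty\in\Lambda$ and $g(\infty)=\infty$. Every point of $\Lambda$ is a limit of complementary disks with diameters tending to $0$, by \ref{F2}.

Let $D_1,D_2$ be bounded complementary disks. Choose a complex affine map $M$ such that $Mg(D_i)$ has the same center as $D_i$ for $i=1,2$. We claim that the radii agree too. Suppose that they differ for $i=1$, say. After a slight dilation about the center of $D_2$, both pairs are nested. Take a small complementary disk $D_3$ very close to $\infty$. Its image is also small and close to $\infty$. A rotation of the sphere close to the identity makes the two disks concentric in the spherical metric, and a slight dilation about that center makes them nested. The first two pairs remain nested, contrary to Lemma \ref{lem:nested}.

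Thus $g$ multiplies the radii of $D_1$ and $D_2$, and the distance between their centers, by one factor. Since the pair was arbitrary, this factor is the same for all pairs. Letting the disks shrink, we see that $g$ is a similarity on $\Lambda\cap\C$. It preserves the orientation of the circles, so it is complex affine there.
\end{proof}

\section{Distortion on the boundary of a Fatou component}\label{sec:boundary}
Assume from now on that no parabolic point has multiplicity $2$. Then every point of $P$ lies in a component of level $0$ or is a contact point of level $0$. Conjugate $R$ so that $\infty\in P\setminus\J$, and use the Euclidean metric. Let $X\subset\C$ be an arc or a closed Jordan region disjoint from $P$. By Koebe's distortion theorem, every inverse branch $g$ of an iterate of $R$ on $X$ satisfies
\begin{equation}\label{eq:koebe}
|g(x)-g(y)|\asymp|x-y|\diam g(X)\qquad(x,y\in X),
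\end{equation}
with constants depending only on $X$. All arcs below are closed and non-degenerate.

\subsection{Windows}
Let $U$ be a component of level $l$, and let $a\in\partial U$ be a contact point of level $n$, so that $n\ge l$. For $j\ge1$, let $S_j$ be the union of the two $(n+j)$-arcs of $\partial U$ that end at $a$. Define an arc $S_0\supset S_1$, the \textit{window} of $(U,a)$, as follows.
\begin{itemize}
\item If $n=l$, then $S_0=S_1$.
\item If $n>l$, then $S_0$ is obtained from the $(n-1)$-arc of $\partial U$ containing $a$ by deleting its first and last $(n+1)$-arcs.
\end{itemize}
The deletion keeps the window away from contact points of lower level. The sets $E_j=S_{j-1}\setminus S_j$, $j\ge1$, are the \textit{shells}. The point $a$ divides each $S_j$ and each $E_j$ into two \textit{halves}. The halves of $E_j$ are non-empty for $j\ge2$, by \ref{F2}.

For an arc $A\subset S_0$, let $\Delta(A)$ be the interval of indices $j$ such that $A$ meets $E_j$, and let $i(A)=\min\Delta(A)$. We say that $A$ is \textit{$m$-long} if it contains an $(n+i(A)+m)$-arc. If $\Delta(A)$ has at least three elements, then $A$ contains a half of $E_{i(A)+1}$ and is $1$-long.

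Put $\omega_j=j^{-3/2}$ if $a$ lands on a parabolic point, and $\omega_j=|\lambda|^{-j}$ if $a$ lands on a repelling fixed point of multiplier $\lambda$. Define
\[
\omega(A)=\sum_{j\in\Delta(A)}\omega_j,\qquad\omega^*(A)=\sum_{j\in\Delta(A)}j^{-2}.
\]

\begin{lemma}\label{lem:cover}
Every arc $L\subset\partial U$ that contains no $(l+2)$-arc is a $1$-long arc of the window of $(U,a)$ for some $a$.
\end{lemma}

\begin{proof}
Let $k\ge l+2$ be the largest integer such that $L$ contains no $k$-arc. Then $L$ lies in a union $T$ of two adjacent $k$-arcs. Among their three endpoints, let $a$ have the lowest level, and call that level $n$.

If $n\le k-2$, then $T\subset S_{k-1-n}$ by \ref{F2}, so $i(L)\ge k-n$. If $n\ge k-1$, then $n>l$, and $T$ is a union of $(n+1)$-arcs that contains no contact point of level less than $n$. So $T\subset S_0$, and $i(L)\ge1\ge k-n$. In both cases $n+i(L)+1\ge k+1$, and $L$ contains a $(k+1)$-arc.
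\end{proof}

\subsection{Arcs of the Julia set}

\begin{lemma}\label{lem:source}
There are constants $C,c_m,\varepsilon_m>0$, with $\varepsilon_m\to0$ as $m\to\infty$, such that the following holds. Let $A$ be an arc with endpoints $x,y$ in a window of diameter $s$, and let $m\ge1$. Then
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\diam A\le Cs\,\omega(A)$;
\item $|x-y|\ge c_ms\,\omega(A)$ if $A$ is $m$-long;
\item $\diam A\le\varepsilon_ms\,\omega(A)$ if $A$ is not $m$-long.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\ge1$, then $R^{n-1}$ maps the window homeomorphically onto the window of a contact point of level $1$, respecting shells and longness. The latter window contains no contact point of level $0$, so it misses $P$. By \eqref{eq:koebe}, it suffices to treat the finitely many windows with $n\le1$. We fix one of them and allow the constants to depend on it. Write $i=i(A)$.

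For bounded $i$ we have $\omega(A)\asymp1$, and the lemma follows from compactness. Indeed, an $m$-long arc contains one of finitely many subarcs of the Jordan arc $S_0$, so its endpoints are a definite distance apart. Any other arc lies in two adjacent $(n+i+m)$-arcs, which are small for large $m$.

Let $i$ be large. Use an iterate of $R$ as a conformal coordinate near $a$, so that $a$ becomes a fixed contact point, placed at $0$. For large $j$, the local inverse $g$ of $R$ maps each half of $S_j$ onto the corresponding half of $S_{j+1}$, and maps $k$-arcs to $(k+1)$-arcs. In the repelling case we linearize $g$. Then $A$ is the image under $z\mapsto\lambda^{i_0-i}z$ of an arc with a fixed index $i_0$, and the previous paragraph applies.

In the parabolic case we may assume that $R(z)=z+z^3/2+\cdots$. The inverses $\Psi_\pm$ of the two repelling Fatou coordinates satisfy $g(\Psi_\pm(w))=\Psi_\pm(w+1)$ and
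\[
\Psi_\pm(w)\sim\pm w^{-1/2},\qquad\Psi_\pm'(w)\sim\mp\tfrac12w^{-3/2}
\]
as $w\to\infty$ in a right half-strip. Each repelling petal meets both basins at $0$, and hence meets $\partial U$. So the two halves of $S_j$ approach $0$ from opposite directions. In the coordinate $w$, each half is a simple curve that is mapped into itself by $w\mapsto w+1$, and its $j$th shell lies at bounded distance from $j$.

If $a\in A$ or $\max\Delta(A)\ge2i$, then $A$ is $1$-long, and the asymptotics of $\Psi_\pm$ give
\[
|x-y|\asymp\diam A\asymp i^{-1/2}\asymp\omega(A).
\]
Otherwise $A=\Psi_\pm(\widetilde A)$ meets $q\le i$ shells, and $\omega(A)\asymp qi^{-3/2}$. By the asymptotics of $\Psi_\pm'$, distances in $\widetilde A$ are multiplied by a factor comparable to $i^{-3/2}$. It remains to prove (1)--(3) for $\widetilde A$, with $q$ in place of $\omega(A)$. For large $q$, the arc is $1$-long, and both its diameter and the distance between its endpoints are comparable to $q$. For bounded $q$, translate $\widetilde A$ by an integer into a fixed Jordan arc and use compactness as before.
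\end{proof}

\subsection{Arcs of the round gasket}
For each component $U$ of level $l$, choose three contact points of level at most $l+1$ on $\partial U$; this is possible by \ref{F2}. Their images under $h$ span an ideal triangle in $D_U$. Let $M_U\colon\D\to D_U$ be a M\"obius map that sends $0$ to the center of this triangle. For an arc $A\subset\partial U$, put $\nu(A)=|M_U^{-1}(h(A))|$.

\begin{lemma}\label{lem:target}
There are constants $C,c_m>0$, and for each window a number $s^*>0$, such that every arc $A$ in the window satisfies $\nu(A)\le Cs^*\omega^*(A)$. If $A$ is $m$-long, then also $\nu(A)\ge c_ms^*\omega^*(A)$.
\end{lemma}

\begin{proof}
We measure lengths in the strip coordinate of $(U,a)$ and apply Lemma \ref{lem:strip} twice.

First, for $j\ge2$, each half of $S_{j-1}$ is a side of an $(n+j-1)$-face. So each half of $E_j$ has length $\asymp1$, and each $(n+j+m)$-arc in $S_{j-1}$ has length at least $c_m$.

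Second, for $n\ge1$, consider the $(n-1)$-face whose closure contains $a$. Its closure contains all of $\partial U$ if $n=l$, and the $(n-1)$-arc through $a$ if $n>l$. So the interval $\R\setminus S_1$ has bounded length, and each $(n+1+m)$-arc in $S_0$ has length at least $c_m$. The same is true for $n=0$, since there are only finitely many such windows.

Translate so that $0\in\R\setminus S_1$. Then $1+|x|\asymp j$ for $x\in E_j$. Let $\zeta\in H_0$ represent $M_U(0)$. We claim that
\begin{equation}\label{eq:center}
|\zeta|\lesssim1\qquad\text{and}\qquad\dist(\zeta,S_0)\gtrsim1 .
\end{equation}
Suppose that $n\le l+1$. The finite vertices of the ideal triangle lie in the closure of $\R\setminus S_1$. Their mutual distances are $\gtrsim1$, by Lemma \ref{lem:strip} for the $(l-1)$-face containing $U$, or by finiteness if $l=0$. So $\zeta$ lies in a fixed compact subset of $H_0$. Suppose next that $n\ge l+2$. The vertices then lie in the bounded interval $[p,q]$ complementary to the $(n-1)$-arc through $a$, so $\zeta$ lies in the half-disk over $[p,q]$. The two deleted $(n+1)$-arcs separate $S_0$ from $[p,q]$, and they have length $\gtrsim1$ by the second application above. This proves \eqref{eq:center}.

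Put $s^*=\Im\zeta$. By \eqref{eq:center}, the density of $\nu$ on $E_j$ is
\[
\frac{\Im\zeta}{\pi|x-\zeta|^2}\asymp s^*j^{-2}.
\]
This gives the upper bound. If $\Delta(A)$ has at most two elements, the lower bound follows because an $m$-long arc has length at least $c_m$. Otherwise $A$ contains a half of $E_j$ for every $j\in\Delta(A)$ that is neither the first nor the last index, and these terms make up a definite fraction of $\omega^*(A)$.
\end{proof}

\subsection{Comparison}

\begin{proposition}\label{prop:compare}
Every component is a quasidisk. Moreover, let $U$ have level $l$, and let $I\subset L$ be arcs of $\partial U$ such that $L$ contains no $(l+2)$-arc and $\diam I\ge\varepsilon\diam L$. Then
\[
\nu(L)\le C(\varepsilon)\Bigl(1+\log\frac{\diam\partial U}{\diam L}\Bigr)^\delta\nu(I),
\]
where $\delta=0$ if all fixed contact points are parabolic, and $\delta=1$ otherwise.
\end{proposition}

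\begin{proof}
By Lemma \ref{lem:cover}, $L$ is $1$-long in a window. By Lemma \ref{lem:source}, $\diam L$ and the distance between the endpoints of $L$ are both comparable to $s\,\omega(L)$. Any two sufficiently close points of $\partial U$ are the endpoints of such an arc $L$, so $U$ is a quasidisk by \ref{Q1}.

Now let constants depend on $\varepsilon$. We have $\diam I\gtrsim s\,\omega(L)\ge s\,\omega(I)$. By parts (3) and (1) of Lemma \ref{lem:source}, $I$ is $m$-long for some $m=m(\varepsilon)$, and $\omega(I)\gtrsim\omega(L)$. Lemma \ref{lem:target} therefore gives
\[
\nu(L)/\nu(I)\lesssim\omega^*(L)/\omega^*(I).
\]

In the parabolic case, an arc $A$ with $i=i(A)$ satisfies
\[
\omega(A)\asymp i^{-3/2}\min\{\#\Delta(A),i\},\qquad\omega^*(A)\asymp i^{-1/2}\omega(A).
\]
If $i(I)>2i(L)$, then $i(L)^{-1/2}\asymp\omega(L)\lesssim\omega(I)\lesssim i(I)^{-1/2}$. So in any case $i(I)\asymp i(L)$, and $\omega^*(L)\lesssim\omega^*(I)$.

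In the repelling case $\omega(A)\asymp|\lambda|^{-i(A)}$, so $i(I)\le i(L)+C$. Hence
\[
\omega^*(L)\le2/i(L)\lesssim i(L)\,i(I)^{-2}\le i(L)\,\omega^*(I).
\]
Finally, $\diam L\lesssim|\lambda|^{-i(L)}\diam\partial U$, which bounds $i(L)$ by the stated logarithmic factor.
\end{proof}

\section{Proof of the uniformization theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:QC} and \ref{thm:David}]
By Propositions \ref{prop:criteria} and \ref{prop:compare}, only the implications $(3)\Rightarrow(1)$ remain. In both theorems, (3) gives the standing assumption of Section \ref{sec:boundary}, and in Theorem \ref{thm:QC} it gives $\delta=0$. We redefine $h$ inside the components and then check its regularity across $\J$.

\smallskip
\noindent\textit{Step 1: extension to the components.}
For each of the finitely many components $U$ of level at most $1$, fix a Riemann map $\varphi_U\colon\D\to U$. If $U$ has level $l\ge2$, then $U'=R^{l-1}(U)$ has level $1$, and $\overline{U'}$ misses $P$. In that case put $\varphi_U=g\circ\varphi_{U'}$, where $g\colon\overline{U'}\to\overline U$ is the inverse branch of $R^{l-1}$.

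By \ref{Q1}, \ref{Q2}, and \eqref{eq:koebe}, there are $t_0,\varepsilon,b>0$, independent of $U$, with the following property. If $I\subset L\subset\mathbb S^1$ are arcs with $4|I|=|L|\le t_0$, then $\varphi_U(L)$ contains no $(l+2)$-arc, and
\[
\diam\varphi_U(I)\ge\varepsilon\diam\varphi_U(L),\qquad\diam\varphi_U(L)\gtrsim|L|^b\diam\partial U .
\]
By Proposition \ref{prop:compare}, the circle map $M_U^{-1}\circ h\circ\varphi_U$ satisfies the hypothesis of Lemma \ref{lem:BA} with uniform constants. Let $f_U$ be its extension. Define $\phi=h$ on $\J$ and $\phi=M_U\circ f_U\circ\varphi_U^{-1}$ on $U$. Like $h$, this is a homeomorphism of $\widehat\C$ that takes $\J$ onto $\Lambda$. Its distortion satisfies
\[
K(\varphi_U(w))\le C\Bigl(1+\log\frac1{1-|w|}\Bigr)^\delta .
\]
If $\delta=0$, then $K$ is bounded off $\J$. In general, \ref{Q2} and H\"older's inequality give $p>0$ such that
\[
\int_Ue^{pK}d\sigma\lesssim\sigma(U)
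\]
for the components of level at most $1$. By \eqref{eq:koebe}, the same bound holds for all components. Summing, we find that $e^{pK}$ is integrable on $\widehat\C\setminus\J$.

\smallskip
\noindent\textit{Step 2: good faces in the dynamical plane.}
If $F$ is a good $n$-face, then $R^{n-2}(F)$ is a $2$-face with at most one side of level $0$. Its closure contains no contact point of level $0$, and so misses $P$. By \ref{F2} and \eqref{eq:koebe}, $F$ contains a component of level $n+1$ whose area is $\gtrsim(\diam F)^2$. Different faces give different components, so
\begin{equation}\label{eq:sum}
\sum_{F\text{ good}}(\diam F)^2<\infty .
\end{equation}
Together with the first part of Lemma \ref{lem:good}, this shows that $\J$ has area zero.

\smallskip
\noindent\textit{Step 3: absolute continuity on lines.}
Post-compose $\phi$ with a M\"obius map so that it fixes $\infty$. Let $\Gamma_y$ be the horizontal line at height $y$. By \eqref{eq:sum}, Lemma \ref{lem:good}, and the Cauchy--Schwarz inequality,
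\[
\int_\R\ \sum_{\substack{F\text{ good}\\ \overline F\cap\Gamma_y\ne\emptyset}}\diam\phi(F)\,dy\le\sum_{F\text{ good}}\diam F\cdot\diam\phi(F)<\infty .
\]
So the inner series converges for a.e.\ $y$. The sets $\phi(\overline F)$ in any tail of this series cover $\phi(\J\cap\Gamma_y)$ up to a countable set. Hence $\phi(\J\cap\Gamma_y)$ has length zero for a.e.\ $y$.

Off $\J$, the map $\phi$ is $C^1$ except at one point of each component. For every bounded square $Q$,
\[
\int_{Q\setminus\J}\|D\phi\|\le\Bigl(\int_{Q\setminus\J}K\Bigr)^{1/2}|\phi(Q)|^{1/2}<\infty .
\]
Thus, on almost every horizontal line, $\|D\phi\|$ is locally integrable and each segment $[z,z']$ satisfies
\[
|\phi(z)-\phi(z')|\le\mathcal H^1\bigl(\phi([z,z'])\bigr)\le\int_{[z,z']\setminus\J}\|D\phi\|\,ds .
\]
The same holds for vertical lines, so $\phi\in W^{1,1}_{\loc}(\C)$. Near $\infty$, which lies in the Fatou set, $\phi$ is quasiconformal. Since $\J$ has area zero, the bounds of Step 1 show that $\phi$ is a David map of $\widehat\C$, and that it is quasiconformal if $\delta=0$.
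\end{proof}

\end{document}
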